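\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\G}{G}
\DeclareMathOperator{\dt}{d}
\DeclareMathOperator{\X}{X}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\Hm}{H}
\DeclareMathOperator{\Cm}{C}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\diam}{diam}
\newcommand{\sm}{\setminus}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corrlem}{The Correspondence Lemma}
\newtheorem*{riglem}{The Rigidity Lemma}
\newtheorem*{setlem}{The Set System Lemma}
\newtheorem*{lablem}{The Labeling Lemma}
\newtheorem*{retlem}{The Retraction Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Every shape occurs in Gordian graphs at infinity}
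\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the large-scale topology of the Gordian graph of knots is universal. Every finite connected graph, suitably rescaled, occurs in it as a Lipschitz retract of a neighborhood arbitrarily many times larger than itself, with an absolute Lipschitz constant. Consequently, every compact geodesic space is a Lipschitz retract of a ball in every asymptotic cone based at the unknot. We also find loops of at most $18$ crossing changes with arbitrarily large filling area. These results extend to all components of the Gordian graphs of rational moves, $\Cm(n)$-moves, and $\Hm(n)$-moves. In contrast, for crossing changes and $\Hm(n)$-moves the graph is coarsely simply connected, and is so at infinity.
\end{abstract}
\maketitle

\section*{Introduction}

A local move $\delta$ on knots replaces one fixed tangle by another. Its \emph{Gordian graph} $\G(\delta)$ has the unoriented knot types in the oriented sphere $S^3$ as vertices. Two distinct knots are adjacent if they differ by $\delta$ or its inverse. We write $\dt_\delta$ for the path metric, $\U$ for the unknot, and $\X$ for the crossing change. Thus $\dt_{\X}(K,\U)$ is the unknotting number of $K$.

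\medskip
At the smallest scale, $\G(\X)$ is very regular. Hirasawa and Uchida \cite{HU} found arbitrarily large cliques through every edge, and Baader \cite{Baa} found infinitely many midpoints between any two knots at distance two. Recently A.~Yu.~Miller \cite{Mil26} proved that the clique complex of $\G(\X)$ is an $\mathbb R^\infty$-manifold.

\medskip
The problem of describing $\G(\X)$ up to quasi-isometry goes back to Gambaudo and Ghys \cite{GG}, who embedded every lattice $\Z^d$ in it quasi-isometrically. March\'e \cite{Mar} embedded the tree of countably infinite valence isometrically. Jabuka, Liu, and Moore \cite{JLM} showed that the graphs of $\Hm(n)$-moves are not Gromov hyperbolic. Miller \cite{Mil22} answered a question of Gambaudo and Ghys by proving that $\G(\X)$ has one end, and proved the same for each component of the graphs of rational moves, $\Cm(n)$-moves, and $\Hm(n)$-moves.

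All these large-scale properties are shared by the Banach space $C[0,1]$. They leave open whether a Gordian graph, seen from far away, has any holes. We prove that it has holes of every possible shape.

\medskip
A move is \emph{$m$-string almost trivial} if both its tangles are homeomorphic to $(D^2\times I,\{m\text{ points}\}\times I)$. We call such a move \emph{admissible} if some knot adjacent to $\U$ has determinant different from $1$. This is the hypothesis of the Basic Lemma of \cite{Mil22}. It is verified in \cite[Section~7]{Mil22} for all rational moves, all $\Cm(n)$-moves, and all $\Hm(n)$-moves with $n\ge2$. For $\X$ we have $m=2$, and the trefoil is such a knot. Below, a finite graph is a geodesic space with edges of length one.

\begin{thm}[Finite graphs are retracts]\label{thm1}
Let $\delta$ be an admissible $m$-string move, let $K_*$ be a knot, and put $L=65(m-1)$. Let $\Gamma$ be a finite connected graph and let $\lambda\ge\diam\Gamma$ be a positive integer. For every sufficiently large integer $n$ there are knots $K_v$, indexed by the vertices of $\Gamma$, such that:
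\begin{enumerate}
\item $\dt_\delta(K_u,K_v)\le n$ for adjacent $u,v$, and $\dt_\delta(K_*,K_v)\le L\lambda n$ for all $v$;
\item the set of all knots within distance $\lambda n$ of $\{K_v\}$ admits an $(L/n)$-Lipschitz map $\rho$ to $\Gamma$ with $\rho(K_v)=v$ for all $v$.
\end{enumerate}
\end{thm}

In particular, $v\mapsto K_v$ has distortion at most $L$, whatever $\Gamma$ is. The main point, however, is that $\rho$ is defined on \emph{all} knots of a large neighborhood. An embedded circle may bound a small disk, whereas a circle that is a retract of a large neighborhood cannot. Passing to the limit, we obtain the following statement about asymptotic cones (see Definition~\ref{def:cone}).

\begin{thm}[Universality at infinity]\label{thm2}
Let $\delta$ be admissible, let $Y$ be a compact geodesic metric space, and let $\mu>0$. For every asymptotic cone $\mathcal C$ of a component of $\G(\delta)$ with a fixed base point, there is a $1$-Lipschitz map $f\colon Y\to\mathcal C$ with a $3L$-Lipschitz left inverse defined on the open $\mu$-neighborhood of $f(Y)$. For a suitable sequence of base points, the left inverse exists on the whole cone.
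\end{thm}

Thus each cone with a fixed base point contains balls that retract onto any given finite connected polyhedron. Taking for $Y$ the Hawaiian earring shows that no such cone is locally simply connected. Hence no component of $\G(\delta)$ is quasi-isometric to a Banach space or a CAT(0) space. Also, every finitely presented group is a retract of the fundamental group of some asymptotic cone of $\G(\X)$. Erschler and Osin \cite{EO} and Dru\c tu and Sapir \cite{DS} obtained comparable universality for cones of groups constructed for the purpose.

\medskip
One-endedness is connectedness at infinity, so the next question concerns loops. Let $\G_r(\delta)$ be obtained from $\G(\delta)$ by attaching a $2$-cell along every closed path of length at most $r$. It is \emph{simply connected at infinity} if for every bounded set $B$ there is a bounded set $B'$ such that each loop outside $B'$ contracts outside $B$.

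\begin{thm}[Simple connectivity]\label{thm3}
The complex $\G_4(\X)$ is simply connected and simply connected at infinity. For each $n\ge2$, the same holds for $\G_r(\Hm(n))$ when $r$ is large enough.
\end{thm}

So for these moves the neighborhood in Theorem~\ref{thm1} cannot in general be replaced by the whole graph. On the other hand, the contractions in Theorem~\ref{thm3} admit no bound in terms of the length of the loop.

\begin{thm}[No isoperimetric inequality]\label{thm4}
Let $\delta$ be an admissible $m$-string move and let $r\ge3$. For every $R$, each component of $\G_r(\delta)$ contains a closed path of length at most $4(m-1)r+2$ that is not contractible in its $R$-neighborhood. In particular, closed paths of length at most $18$ in $\G_4(\X)$ have unbounded filling area.
\end{thm}

The proof of Theorem~\ref{thm1} has three steps. The Set System Lemma models a cover of $\Gamma$ by finite subsets of an ordered set. The Labeling Lemma turns these subsets into knots whose double branched covers have characters recognizable by a twisted Betti number. The Retraction Lemma shows that any nearby knot retains enough of these characters to determine a point of $\Gamma$.

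Twisting by characters of a branched cover is due to Casson and Gordon \cite{CG}, and the control of such invariants by satellite operations goes back to Litherland \cite{Lit}. A.~N.~Miller and Powell \cite{MP} used twisted homology of satellites to bound distances between slice disks. The new step here is to use all characters together to construct a map out of the Gordian graph.

We do not know whether Theorem~\ref{thm3} holds for $\Cm(n)$-moves with $n\ge2$, or whether it has an analogue for higher homotopy groups.

\section*{Structure of the paper}
Section~\ref{sec:prel} contains standard definitions and a lemma on trees.

Section~\ref{sec:branched} introduces the invariants and proves the Correspondence Lemma.

Section~\ref{sec:ordered} proves the Rigidity Lemma and the Set System Lemma.

Section~\ref{sec:knots} constructs the knots and proves the Labeling Lemma.

Section~\ref{sec:main} proves the Retraction Lemma and Theorems~\ref{thm1}--\ref{thm4}.

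\section{Preliminaries}\label{sec:prel}

Throughout, $\delta$ is an admissible $m$-string move and $g=m-1$. We fix a knot $Q$ adjacent to $\U$ and a prime $p$ dividing its determinant. Then $g\ge1$ and $p$ is odd. Graphs have no loops or multiple edges.

\begin{definition}[asymptotic cone]\label{def:cone}
Let $(Z,d)$ be a metric space. Choose base points $o_i\in Z$, numbers $s_i\to\infty$, and a non-principal ultrafilter on $\mathbb N$. The \emph{asymptotic cone} consists of the sequences $(z_i)$ with $d(o_i,z_i)/s_i$ bounded. The distance is the ultralimit of $d(z_i,z_i')/s_i$, and sequences at distance zero are identified. The base point is \emph{fixed} if $(o_i)$ is constant.
\end{definition}

\begin{definition}[infection]
Let $c_1\cup\dots\cup c_k$ be an oriented unlink in $S^3$ disjoint from a knot $K$, and let $J_1,\dots,J_k$ be oriented knots. Replace a tubular neighborhood of each $c_i$ by the exterior of $J_i$, matching the meridian of $J_i$ with the longitude of $c_i$ and the longitude of $J_i$ with the meridian of $c_i$. The resulting manifold is $S^3$. The image of $K$ in it is the \emph{infection} of $K$ by the $J_i$ along the $c_i$.
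\end{definition}

\begin{remark}
A curve $c_i$ lying in a ball that misses $K$ and the other curves has no effect on the result. If two knots differ by $\delta$ in a ball that misses the unlink, then their infections also differ by $\delta$.
\end{remark}

\begin{lemma}[Centers in trees]\label{lem:tree}
On a finite metric tree, a function $\Phi(z)=\max_{i\le k}\bigl(d(z,v_i)-r_i\bigr)$ has a unique minimum point $z_\Phi$, which lies in the convex hull of the $v_i$. If two such functions satisfy $|\Phi-\Phi'|\le s$, then $d(z_\Phi,z_{\Phi'})\le s$.
\end{lemma}

\begin{proof}
Projection to the convex hull does not increase $\Phi$, so the hull contains a minimum point $z_0$. Let $z\ne z_0$. For some $i$ attaining the maximum at $z_0$, the segment $[v_i,z]$ passes through $z_0$; otherwise a small step towards $z$ would decrease $\Phi$. Hence $\Phi(z)\ge\Phi(z_0)+d(z,z_0)$, which gives uniqueness. Adding this inequality for $\Phi$ at $z_{\Phi'}$ to the one for $\Phi'$ at $z_\Phi$ gives $2d(z_\Phi,z_{\Phi'})\le2s$.
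\end{proof}

\section{Branched covers}\label{sec:branched}

Here we refine the usual bound on distance by the homology of branched covers (see \cite{HNT,Mil22}), keeping track of individual characters.

Let $\Sigma(K)$ be the double branched cover of a knot $K$, and put $V(K)=\HH^1(\Sigma(K);\F_p)$. Fix a field $\F$ of characteristic $2$ containing a primitive $p$-th root of unity $\zeta$. For $\chi\in V(K)$, let $\F_\chi$ be the rank one local system on which a loop $x$ acts by $\zeta^{\chi(x)}$, and put
$$b(K,\chi)=\dim_\F\HH^1(\Sigma(K);\F_\chi).$$

\begin{definition}[correspondence]
A \emph{$k$-correspondence} from $K$ to $K'$ is a linear isomorphism $\varphi\colon W\to W'$ between subspaces $W\subset V(K)$ and $W'\subset V(K')$ of codimension at most $k$, such that
$$|b(K,\chi)-b(K',\varphi\chi)|\le k\qquad\text{for all }\chi\in W.$$
\end{definition}

The inverse of a $k$-correspondence is a $k$-correspondence. The composite of a $k$-correspondence and a $k'$-correspondence, on its natural domain, is a $(k+k')$-correspondence.

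\begin{corrlem}
If $\dt_\delta(K,K')\le k$, then there is a $gk$-correspondence from $K$ to $K'$.
\end{corrlem}

\begin{proof}
It suffices to treat one move. The double branched cover of each of its tangles is a handlebody of genus $g$. So $\Sigma(K)$ and $\Sigma(K')$ are obtained from the same manifold by attaching such handlebodies, and their fundamental groups are quotients of one group by $g$ relators each. Imposing both sets of relators gives a common quotient $\pi$, obtained from either fundamental group by adding $g$ relators. Therefore $\operatorname{Hom}(\pi,\F_p)$ embeds in both $V(K)$ and $V(K')$ with codimension at most $g$. This defines $\varphi$.

Let $\chi\in\operatorname{Hom}(\pi,\F_p)$. A crossed homomorphism $\pi_1\Sigma(K)\to\F_\chi$ descends to $\pi$ exactly when it vanishes on the $g$ new relators, and all coboundaries descend. Thus $b(K,\chi)-\dim\HH^1(\pi;\F_\chi)$ lies between $0$ and $g$. The same holds for $K'$.
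\end{proof}

\section{Ordered sets}\label{sec:ordered}

This section contains the linear algebra and the combinatorics of the proof.

\begin{definition}[ordered $\Pi$-set]
An \emph{ordered $\Pi$-set} is a non-empty linearly ordered set $\Omega$ with a free, order-preserving action of a group $\Pi$.
\end{definition}

Let $E$ be the space of finitely supported functions $\Omega\to\F_p$, with the pairing $\langle\psi,\eta\rangle=\sum_x\psi(x)\eta(x)$. Let $E_S$ be the subspace of functions supported in $S\subset\Omega$. The group $\widehat\Pi=\F_p^*\times\Pi$ acts linearly on $E$. It acts \emph{freely} on $E\sm\{0\}$, because an element of $\Pi$ preserving a finite non-empty set fixes its least element.

For $\psi,\eta\in E$, put
$$N_\eta(\psi)=\#\{h\in\Pi:\langle\psi,h\eta\rangle\ne0\}.$$
If $\psi,\eta\in E_A$ with $A$ finite, then $N_\eta(\psi)\le|A|^2$.

\begin{lemma}[Counting determines the orbit]\label{lem:count}
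Let $A$ be finite and let $\psi,\psi'\in E_A$. If $N_\eta(\psi)=N_\eta(\psi')$ for all $\eta\in E_A$, then $\psi'\in\widehat\Pi\psi$.
\end{lemma}

\begin{proof}
For $0\ne\theta\in E_A$, the indicator function of $\{\eta\in E_A:\langle\theta,\eta\rangle\ne0\}$ equals
$$1-\frac1p\sum_{c\in\F_p}\exp\bigl(2\pi i\langle c\theta,\eta\rangle/p\bigr).$$
Distinct lines $\F_p\theta$ involve disjoint sets of non-trivial characters, so their indicator functions are linearly independent. Hence the function $\eta\mapsto N_\eta(\psi)$ determines the set of lines spanned by the non-zero restrictions $(h\psi)|_A$, $h\in\Pi$.

We may assume that the support of $\psi$ is at least as large as that of $\psi'$, and that $\psi\ne0$. Then $\psi=c(h\psi')|_A$ for some $(c,h)\in\widehat\Pi$. Comparing the sizes of the supports gives $\psi=ch\psi'$.
\end{proof}

\begin{riglem}
Let $S,S'\subset\Omega$ have $M\ge40$ elements each. Let $\alpha\colon W\to E_S$ and $\alpha'\colon W\to E_{S'}$ be linear maps such that $\dim\alpha(W)\ge M/2$ and $\alpha'(w)\in\widehat\Pi\alpha(w)$ for every $w\in W$. Then $\alpha'=\gamma\alpha$ for a unique $\gamma\in\widehat\Pi$.
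\end{riglem}

\begin{proof}
The two maps have the same kernel, so we may assume them injective. By freeness, each non-zero vector of $W$ lies in exactly one of the subspaces $W_\gamma=\ker(\alpha'-\gamma\alpha)$. If $W_{(c,h)}\ne0$, then $hS$ meets $S'$. So at most $q=pM^2$ of these subspaces are non-zero, and one of them satisfies $|W_\gamma|\ge|W|/q$.

Suppose that there is a vector $w\notin W_\gamma$. No two vectors of $w+W_\gamma$ lie in the same $W_{\gamma'}$, since then $\gamma'\ne\gamma$ and their difference would lie in $W_\gamma\cap W_{\gamma'}=0$. Hence $|W_\gamma|\le q$, and $p^{M/2}\le|W|\le p^2M^4$. This is false for $p\ge3$ and $M\ge40$. Therefore $W=W_\gamma$.
\end{proof}

The next lemma combines F\o lner sets with the description of homology covers by flows (see \cite{MRUV}). It resembles the use of walls in homology covers by Arzhantseva, Guentner, and \v Spakula \cite{AGS}.

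\begin{setlem}
Let $\Gamma$ be a finite connected graph and let $\Lambda\ge2$ be an integer. There are a connected regular cover $\Gamma'\to\Gamma$ of girth at least $4\Lambda$, with deck group $\Pi$, and a positive integer $M_0$ with the following property. For every positive multiple $M$ of $M_0$ there are an ordered $\Pi$-set $\Omega$ and an equivariant map $S$ from the vertices of $\Gamma'$ to the $M$-element subsets of $\Omega$ such that:
\begin{enumerate}
\item $|S(u)\sm S(v)|\le2M/\Lambda$ for adjacent $u,v$;
\item if $|S(u)\sm S(v)|<M/2$, then $|S(u)\sm S(v)|\ge\frac{M}{2\Lambda}\,d(u,v)$.
\end{enumerate}
\end{setlem}

\begin{proof}
Put $\eps=1/\Lambda$ and $F=\pi_1\Gamma$. Let $\Gamma_j$ be the cover corresponding to the $j$-th derived subgroup $F^{(j)}$. These subgroups intersect trivially and $\Gamma$ is finite, so some $\Gamma_j$ has girth at least $4\Lambda$. Put $\Gamma'=\Gamma_{j+1}$. The derived series of $\Pi=F/F^{(j+1)}$ is finite and has free abelian factors. Hence $\Pi$ is amenable and has a left-invariant linear order.

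A path from $u$ to $v$ in $\Gamma'$ projects to an integral $1$-chain in $\Gamma_j$ that depends only on $u$ and $v$. Let $s(u,v)$ be the set of edges in its support. We have $s(u,w)\subset s(u,v)\cup s(v,w)$. The number $|s(u,v)|$ is $\Pi$-invariant and equals $1$ for adjacent vertices. Moreover,
\begin{equation}\label{eq:flow}
d(u,v)\le|s(u,v)|\qquad\text{whenever }|s(u,v)|<4\Lambda.
\end{equation}
Indeed, in this case the support is a forest. The chain is therefore a simple path, possibly constant, and the lift of this path starting at $u$ ends at $v$.

Choose one vertex in each $\Pi$-orbit. Let $T\subset\Pi$ be the finite set of those $t$ for which a chosen vertex is adjacent to the $t$-translate of a chosen vertex. By amenability, there is a finite non-empty $\Psi\subset\Pi$ with $\#\{h\in\Psi:ht\notin\Psi\}\le\eps|\Psi|$ for all $t\in T$. Let $Y$ be the set of $\Psi$-translates of the chosen vertices, and put
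$$\nu(u,v)=\#\{h\in\Pi:h^{-1}u\in Y,\ h^{-1}v\in Y\}\,/\,|\Psi|.$$
Then $\nu\le1$, $\nu(u,u)=1$, and $\nu(u,v)\ge1-\eps$ for adjacent $u,v$.

Let $\mathcal E$ be the union of the sets $s(u,v)$ with $u,v\in Y$. A function $\omega\colon\mathcal E\to\{1,\dots,\Lambda\}$ defines an equivalence relation on $Y$: the vertices $u$ and $v$ are equivalent if $\omega$ omits the value $1$ on $s(u,v)$. Let $\mathcal I$ be the finite set of pairs $(\omega,C)$, where $C$ is a class of this relation. Order $\Omega=\Pi\times\mathcal I$ lexicographically, let $\Pi$ act by left multiplication, and put
$$S(u)=\{(h,\omega,C)\in\Omega:h^{-1}u\in C\}.$$
This map is equivariant. With $M_0=|\Psi|\Lambda^{|\mathcal E|}$, a direct count gives
$$|S(u)\cap S(v)|=M_0\,\nu(u,v)\,(1-\eps)^{|s(u,v)|}.$$
So $|S(u)|=M_0$. For $M=M_0$, (1) follows from $(1-\eps)^2\ge1-2\eps$. Also,
$$|S(u)\sm S(v)|\ge M_0\bigl(1-e^{-\eps|s(u,v)|}\bigr)\ge\tfrac12M_0\min\bigl(1,\eps|s(u,v)|\bigr),$$
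which together with \eqref{eq:flow} gives (2). For other multiples of $M_0$, take several copies of $\mathcal I$.
\end{proof}

\section{Knots indexed by sets}\label{sec:knots}

We now attach knots to finite subsets of an ordered $\Pi$-set. The order is what makes translated subsets give the same knot.

\begin{lemma}[A gate]\label{lem:gate}
There are a ball $Z$, a ball $B\subset\Int Z$, properly embedded arcs $a_0,a_1\subset Z$, and a disk $\Delta\subset Z\sm a_0$ such that:
\begin{enumerate}
\item $a_0$ is unknotted, $a_1$ has the knot type of $Q$, and the two arcs differ by the move in $B$;
\item $\partial\Delta$ misses $B$, and $\Delta\cap\partial Z$ is an arc of $\partial\Delta$;
\item $\partial\Delta$ lifts to the double branched cover of $(Z,a_1)$, and its lifts are non-zero in homology with coefficients in $\F_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\U$ and $Q$ agree outside the ball $B$ of the move, and put $O=S^3\sm(\Int B\cup\U)$. The part of $\Sigma(Q)$ over $B$ is a handlebody. So there is a loop $w$ in $O$ with a closed lift that is non-zero in $\HH_1(\Sigma(Q);\F_p)$. The knots $\U$ and $Q$ induce the same double cover of $O$, so $w$ links $\U$ an even number of times. Multiplying $w$ by an even power of a meridian does not change the homology class of its lift. We may thus assume that $w$ has linking number zero with $\U$, that is, $w$ is null-homotopic in $S^3\sm\U$.

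The kernel of $\pi_1O\to\pi_1(S^3\sm\U)$ is normally generated by the boundaries of $g$ disjoint disks in $B$ separating the strings of $B\cap\U$. Write $w$ as a product of conjugates of these boundaries and their inverses. Take a separate parallel copy of the appropriate disk for each factor. Join the copies to a small disk in $O$ by thin disjoint bands in $O$ following the conjugating paths. The result is an embedded disk $\Delta\subset S^3\sm\U$ whose boundary lies in $O$ and represents $w$.

Shrink $B$ slightly, so that it misses $\partial\Delta$. To obtain $Z$, remove from $S^3$ a small open ball around a point of $\U$ away from $B\cup\Delta$. Finally, extend a thin finger of $\Delta$ through $O$ to $\partial Z$.
\end{proof}

\begin{lablem}
Let $A$ be a finite non-empty subset of an ordered $\Pi$-set, let $K_*$ be a knot, and let $\kappa>0$. There are knots $K(S)$ and linear surjections $\tau_S\colon V(K(S))\to E_S$, indexed by the subsets $S\subset A$, such that:
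\begin{enumerate}
\item $K(\varnothing)=K_*$ and $\dt_\delta(K(S),K(S'))\le|S\sm S'|+|S'\sm S|$;
\item if $f\in\Pi$ and both $S$ and $fS$ lie in $A$, then $K(S)$ and $K(fS)$ are isotopic;
\item if $|b(K(S),\chi)-b(K(S'),\chi')|\le\kappa$, then $\tau_{S'}\chi'\in\widehat\Pi\,\tau_S\chi$.
\end{enumerate}
\end{lablem}

\begin{proof}
\emph{Construction.} Let $A^+$ be the union of the finitely many translates $hA$ that meet $A$. Along a straight segment of $K_*$ insert identical copies $(Z_x,B_x,\Delta_x)$ of the gate, each containing the arc $a_0$. There is one copy for each $x\in A^+$, and they are placed in the order of $\Omega$. Let $K^0(S)$ be obtained by replacing $a_0$ with $a_1$ for all $x\in S$. It is a connected sum of $K_*$ and $|S|$ copies of $Q$.

Attach the disks $\Delta_x$ to a long rectangle parallel to the segment, like the teeth of a comb. For $T\subset A^+$, let $D_T$ be the disk consisting of the rectangle and the teeth indexed by $T$. Thicken the comb slightly to $D_{A^+}\times[0,1]$, disjoint from $K_*$. Choose identical disks $\Delta_x'\subset\Int\Delta_x$ so that $B_x$ meets the thickened comb only in $\Int\Delta'_x\times[0,1]$. Put
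$$P_T=D_T\sm\bigcup_{x\in T}\Int\Delta'_x.$$
Then $P_{A^+}\times[0,1]$ misses all the balls $B_x$ and all the knots $K^0(S)$.

For each non-zero $\eta\in E_A$, choose an oriented knot $c_\eta$ in the interior of $P_A\times[0,1]$ whose homology class modulo $p$ is $\sum_x\eta(x)[\partial\Delta_x]$. By changing crossings of its diagram on $P_A$, make it unknotted in the ball $D_A\times[0,1]$.

Consider the pairs $(h,\eta)$ with $hA\cap A\ne\varnothing$ and $0\ne\eta\in E_A$. Order them lexicographically, using on $\Pi$ the left-invariant order given by an orbit in $\Omega$, and any order on $E_A$. Assign to them disjoint intervals $I_{h,\eta}\subset[0,1]$ in this order. The bijection $h\colon A\to hA$ preserves order, so sliding the teeth identifies $(D_A,P_A)$ with $(D_{hA},P_{hA})$. Let $c_{h,\eta}$ be the resulting copy of $c_\eta$ in $P_{hA}\times I_{h,\eta}$. These curves are unknots in the disjoint balls $D_{hA}\times I_{h,\eta}$, so they form an unlink.

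By Seifert's realization theorem (see \cite{Rol}), every symmetric integral polynomial taking the value $1$ at $1$ is an Alexander polynomial. Choose a knot $J$ with Alexander polynomial
$$1+t+\dots+t^{p-1}-(p-1)t^{(p-1)/2}.$$
Let $J_\eta$ be the connected sum of $w_\eta$ copies of $J$, where the positive integers $w_\eta$ are chosen below. Define $K(S)$ as the infection of $K^0(S)$ by $J_\eta$ along $c_{h,\eta}$, for all pairs $(h,\eta)$.

\medskip
\emph{Proof of (1) and (2).} If $hA\cap S=\varnothing$, then the ball $D_{hA}\times I_{h,\eta}$ misses $K^0(S)$ and the other curves, so $c_{h,\eta}$ can be discarded. In particular, $K(\varnothing)=K_*$. Adding an element $x$ to $S$ is one move in $B_x$. This proves (1).

After discarding these curves, let $S^+$ be the union of the translates $hA$ that meet $S$. Each gate outside $S^+$ contains only an unknotted arc, which we straighten. Multiplication by $f$ is an order-preserving bijection $S^+\to(fS)^+$ taking $S$ to $fS$. The map $(h,\eta)\mapsto(fh,\eta)$ is an order-preserving bijection between the remaining pairs for $S$ and those for $fS$. We can therefore slide each gate $Z_x$, $x\in S^+$, along the segment to the position of $Z_{fx}$, and slide each interval $I_{h,\eta}$ to $I_{fh,\eta}$, without collisions. This isotopy takes $K^0(S)$ to $K^0(fS)$ and each remaining $c_{h,\eta}$ to $c_{fh,\eta}$. The infecting knot depends only on $\eta$, so (2) follows.

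\medskip
\emph{The maps $\tau_S$.} Each $\partial\Delta_x$ lifts to $\Sigma(K^0(S))$. Hence the preimage of $P_{A^+}\times[0,1]$ consists of two copies of it. Fix one, and let $(\tau_S\chi)(x)$ be the value of $\chi\in V(K^0(S))$ on the lift of $\partial\Delta_x$ in this copy. For $x\notin S$ the lift bounds a disk. For $x\in S$ the lifts lie in different connected summands and are non-zero modulo $p$. So $\tau_S$ maps onto $E_S$.

The manifold $\Sigma(K(S))$ is obtained from $\Sigma(K^0(S))$ by replacing neighborhoods of both lifts of each $c_{h,\eta}$ with copies of the exterior of $J_\eta$. This does not change the first homology, so we may regard $\tau_S$ as defined on $V(K(S))$.

\medskip
\emph{Proof of (3).} The covering involution acts on first homology as $-1$. So $\chi$ takes the values $\pm\langle\tau_S\chi,h\eta\rangle$ on the meridians of the two exteriors belonging to $(h,\eta)$.

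If the meridian of a knot exterior acts on $\F$ by $\xi\ne1$, then the dimension of the twisted $\HH^1$ is the nullity of an Alexander matrix at $\xi$. Modulo $2$, the polynomial of $J$ is $(t^p-1)/(t-1)$, and every $p$-th root of unity $\xi\ne1$ is a simple root of it. The dimension is therefore $1$ for $J$ and $w_\eta$ for $J_\eta$. For $\xi=1$ the dimension is $1$ for every knot.

Neither the gluing tori nor the complement of the inserted exteriors depends on the numbers $w_\eta$. The Mayer--Vietoris sequence thus gives a constant $C$, independent of these numbers, such that
$$\Bigl|\,b(K(S),\chi)-2\sum_\eta w_\eta N_\eta(\tau_S\chi)\Bigr|\le C$$
for all $S\subset A$ and all $\chi$. The integers $N_\eta(\tau_S\chi)$ lie between $0$ and $|A|^2$. Take the $w_\eta$ to be distinct positive powers of an integer greater than $4|A|^2+2C+\kappa$. Then the hypothesis of (3) forces $N_\eta(\tau_S\chi)=N_\eta(\tau_{S'}\chi')$ for all $\eta$, and Lemma~\ref{lem:count} applies.
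\end{proof}

\section{Proofs of the Main Theorems}\label{sec:main}

Theorems~\ref{thm1} and~\ref{thm4} both follow from the next statement.

\begin{retlem}
Let $\Gamma'\to\Gamma$ be a connected regular cover of a finite graph, with deck group $\Pi$. Let $S$ be an equivariant map from the vertices of $\Gamma'$ to the $M$-element subsets of an ordered $\Pi$-set. Let $R\ge1$ be an integer, let $a>0$, and put $\kappa=8gR$. Suppose that $M\ge\max(40,2\kappa)$, that the girth of $\Gamma'$ exceeds $4\kappa/a$, and that
\begin{equation}\label{eq:sep}
a\,d(u,v)\le|S(u)\sm S(v)|\qquad\text{whenever }|S(u)\sm S(v)|\le\kappa.
\end{equation}
Then for any knot $K_*$ there are knots $K_v$, depending only on the image in $\Gamma$ of the vertex $v\in\Gamma'$, such that:
\begin{enumerate}
\item $\dt_\delta(K_*,K_v)\le M$, and $\dt_\delta(K_u,K_v)\le2|S(u)\sm S(v)|$ for adjacent $u,v$;
\item the set $\mathcal N$ of knots within distance $R$ of $\{K_v\}$ admits a map $\rho\colon\mathcal N\to\Gamma$ that takes $K_v$ to the image of $v$ and takes adjacent knots to points at distance at most $2g/a$.
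\end{enumerate}
\end{retlem}

\begin{proof}
Choose one vertex in each $\Pi$-orbit. Let $A$ be the union of the sets $S(v)$ over the chosen vertices and their neighbors. Apply the Labeling Lemma to $A$, $K_*$, and $\kappa$. For $v=hv_0$ with $v_0$ a chosen vertex, put
$$K_v=K(S(v_0)),\qquad \tau_v=h\circ\tau_{S(v_0)}\colon V(K_v)\to E_{S(v)}.$$
Parts (1) and (2) of the Labeling Lemma give (1). We construct $\rho$ in three steps.

\medskip
\emph{Step 1: charts.} A \emph{chart} of a knot $K$ is a triple $(v,k,\varphi)$, where $v$ is a vertex of $\Gamma'$, $k$ is an integer with $0\le k\le4gR$, and $\varphi$ is a $k$-correspondence from $K$ to $K_v$. We call $v$ the \emph{center}, $k$ the \emph{size}, and $\alpha=\tau_v\varphi$ the \emph{coordinate map} of the chart. The group $\Pi$ acts on charts by $h(v,k,\varphi)=(hv,k,\varphi)$, which replaces $\alpha$ with $h\alpha$. By the Correspondence Lemma, each $K\in\mathcal N$ has a chart of size at most $gR$.

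Take two charts $(v_i,k_i,\varphi_i)$ of $K$, and let $W$ be the intersection of their domains. Then $\alpha_1(W)$ has codimension at most $k_1+k_2\le\kappa\le M/2$ in $E_{S(v_1)}$. For $\chi\in W$ we have
$$|b(K_{v_1},\varphi_1\chi)-b(K_{v_2},\varphi_2\chi)|\le k_1+k_2\le\kappa,$$
so $\alpha_2\chi\in\widehat\Pi\alpha_1\chi$ by the Labeling Lemma. By the Rigidity Lemma, $\alpha_2=ch\alpha_1$ on $W$ for a unique $(c,h)\in\widehat\Pi$. Call the charts \emph{parallel} if $h=1$.

This is an equivalence relation. Indeed, on the common domain of three charts each coordinate map has rank at least $M-3\kappa/2>0$, and $\widehat\Pi$ acts freely on non-zero vectors. The group $\Pi$ permutes the equivalence classes simply transitively.

For parallel charts, $\alpha_1(W)\subset E_{S(v_1)\cap S(v_2)}$. Hence $|S(v_1)\sm S(v_2)|\le k_1+k_2$, and \eqref{eq:sep} gives
\begin{equation}\label{eq:centers}
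d(v_1,v_2)\le(k_1+k_2)/a\le\kappa/a.
\end{equation}

\medskip
\emph{Step 2: definition of $\rho$.} Let $K\in\mathcal N$ and let $\mathcal P$ be a class of parallel charts of $K$. Define a function on $\Gamma'$ by
$$\Phi_{\mathcal P}(z)=\max_{(v,k,\varphi)\in\mathcal P}\bigl(d(z,v)-2k/a\bigr).$$
By the girth assumption, each ball of radius $\kappa/a$ in $\Gamma'$ is a convex subtree. By \eqref{eq:centers}, such a ball around any center of $\mathcal P$ contains all the centers of $\mathcal P$. By Lemma~\ref{lem:tree}, $\Phi_{\mathcal P}$ has a unique minimum point $z_{\mathcal P}$ on this ball. It lies in the convex hull of the centers, so it does not depend on the ball. Since $z_{h\mathcal P}=hz_{\mathcal P}$, the image of $z_{\mathcal P}$ in $\Gamma$ depends only on $K$. This image is $\rho(K)$.

Suppose that $K=K_v$ and that $\mathcal P$ contains $(v,0,\mathrm{id})$. Then $\Phi_{\mathcal P}(z)\ge d(z,v)$, while $\Phi_{\mathcal P}(v)\le0$ by \eqref{eq:centers}. Hence $z_{\mathcal P}=v$, as required.

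\medskip
\emph{Step 3: the Lipschitz estimate.} Each class $\mathcal P$ contains a chart $(v_1,k_1,\varphi_1)$ with $k_1\le gR$. For any $(v,k,\varphi)\in\mathcal P$, inequality \eqref{eq:centers} gives
$$d(z,v)-\frac{2k}a\le d(z,v_1)-\frac{2k_1}a+\frac{3k_1-k}a.$$
So only charts of size at most $3gR$ are needed to compute $\Phi_{\mathcal P}$.

Let $K'\in\mathcal N$ be adjacent to $K$, and fix a $g$-correspondence $\psi$ from $K'$ to $K$. Composition with $\psi$ turns a chart of $K$ of size $k\le3gR$ into a chart of $K'$ of size $k+g$ with the same center. It preserves parallelism, so the charts coming from $\mathcal P$ lie in one class $\mathcal P'$. Likewise, composition with $\psi^{-1}$ sends the charts of size at most $3gR$ in $\mathcal P'$ into one class of charts of $K$. This class is $\mathcal P$, because $\varphi_1\psi\psi^{-1}$ is a restriction of $\varphi_1$. Consequently,
$$|\Phi_{\mathcal P}-\Phi_{\mathcal P'}|\le2g/a.$$
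The vertex $v_1$ is a center for both classes. Lemma~\ref{lem:tree}, applied in the ball of radius $\kappa/a$ around $v_1$, gives $d(z_{\mathcal P},z_{\mathcal P'})\le2g/a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Apply the Set System Lemma with $\Lambda=257g\lambda$. For large $n$ there is a multiple $M\ge40$ of $M_0$ with $n\Lambda/8\le M\le n\Lambda/4$. Put $R=2\lambda n$ and $a=n/16$. Then
$$\kappa=16g\lambda n<M/2,\qquad a\le\frac M{2\Lambda},\qquad \frac{4\kappa}a=1024g\lambda<4\Lambda,$$
so the Retraction Lemma applies. It gives $\dt_\delta(K_u,K_v)\le4M/\Lambda\le n$ for adjacent $u,v$, and $\dt_\delta(K_*,K_v)\le M\le65g\lambda n$. On the $2\lambda n$-neighborhood of $\{K_v\}$, the map $\rho$ changes by at most $32g/n$ along each edge.

Let $K$ and $K'$ lie in the $\lambda n$-neighborhood. If $\dt_\delta(K,K')\le\lambda n$, then a geodesic between them stays in the $2\lambda n$-neighborhood, and
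$$d(\rho K,\rho K')\le32g\,\dt_\delta(K,K')/n.$$
Otherwise $d(\rho K,\rho K')\le\diam\Gamma\le\dt_\delta(K,K')/n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
We may assume that $\mu$ is an integer with $\mu\ge\diam Y+2$. For each $j\ge1$ choose a finite $(1/j)$-dense subset of $Y$. Join two of its points by an edge if their distance is at most $3/j$, and call the resulting graph $\Gamma_j$. Subdividing geodesics of $Y$ shows that
$$d_{\Gamma_j}(u,v)\le j\,d_Y(u,v)+1,$$
so $\diam\Gamma_j\le\mu j$. Sending edges to geodesics defines a $(3/j)$-Lipschitz map $q_j\colon\Gamma_j\to Y$ fixing the vertices.

Let $K_*$ be the base point of the cone and let $(s_i)$ be its scaling sequence. Let $j_i\to\infty$ so slowly that, for all large $i$, Theorem~\ref{thm1} applies to $\Gamma_{j_i}$ with $\lambda=\mu j_i$ and $n=n_i=\lfloor s_i/j_i\rfloor$, and that $n_ij_i/s_i\to1$. We obtain knots $K^i_v$ and maps $\rho_i$.

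For $y\in Y$, choose a vertex $v_i(y)$ within $1/j_i$ of $y$. The knots $K^i_{v_i(y)}$ lie within $L\mu s_i$ of $K_*$, so they define a point $f(y)$ of the cone. Since
$$\dt_\delta\bigl(K^i_{v_i(y)},K^i_{v_i(y')}\bigr)\le n_i\bigl(j_i\,d_Y(y,y')+3\bigr),$$
the map $f$ is $1$-Lipschitz. The map $q_{j_i}\rho_i$ is defined on the $\mu j_in_i$-neighborhood of $\{K_v^i\}$ and has Lipschitz constant at most $3L/(j_in_i)$. As $Y$ is compact, these maps have an ultralimit. It is a $3L$-Lipschitz map from the open $\mu$-neighborhood of $f(Y)$ to $Y$, and it takes $f(y)$ to $y$.

For the last assertion, let $\mu=\mu_i$ also tend slowly to infinity, and take the base points $K^i_{v_i(y_0)}$ for a fixed $y_0\in Y$. The ultralimit is then defined everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
A move that does not change the knot type is read here as a constant path.

\medskip
\emph{Crossing changes.} We use the descending diagram argument familiar from the construction of skein polynomials \cite{LM}. Let $D$ be an oriented diagram of $K$ with a base point. Switch crossings until each one is first met as an overcrossing. This gives a path $\gamma(D)$ from $K$ to $\U$. Two sequences of switches with the same initial and final diagrams are related by commuting consecutive switches and by inserting or cancelling repeated ones. So the homotopy class of $\gamma(D)$ in $\G_4(\X)$ is well defined.

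Moving the base point past a crossing changes the final diagram by one switch. Both final diagrams represent $\U$, so the class is unchanged. Now let $D$ and $D'$ differ by a Reidemeister move. Put the base point outside the disk of the move, and first make all the switches outside this disk. So far the two paths coincide. For the remaining switches there are three cases.
\begin{itemize}
\item For the first move, the extra switch does not change the knot.
\item For the second move, both diagrams now represent $\U$. What remains is a closed path of length at most two, which is null-homotopic.
\item For the third move, the three strands are stacked in some order. We reach the descending order by transposing strands adjacent in height. Each transposition is one switch, and the move remains applicable at every stage. So the two paths coincide.
\end{itemize}
Thus the class $\gamma(K)$ depends only on the oriented knot $K$.

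If $e$ is a crossing change from $K$ to $K'$, then a diagram displaying it gives $\gamma(K)=e\cdot\gamma(K')$. Apply this successively along a closed path $\ell$ based at $\U$. The two orientations of $\U$ are isotopic, so $\gamma(\U)=\ell\cdot\gamma(\U)$. Hence $\ell$ is null-homotopic.

\medskip
\emph{$\Hm(n)$-moves.} Let $\delta=\Hm(n)$. A crossing change is a sequence of two $\Hm(2)$-moves through knots, and an $\Hm(2)$-move is realized by an $\Hm(n)$-move \cite{HNT}. So we can replace each edge of $\G(\X)$ with a fixed path of length at most two in $\G(\delta)$. By the first part, closed paths of crossing changes then contract in $\G_8(\delta)$.

Consider an edge of $\G(\delta)$. By crossing changes, the tangle outside the ball of the move can be brought to a standard form that depends only on how its strings pair the endpoints. These crossing changes act on both ends of the edge at once. They sweep out a ladder of cells of $\G_6(\delta)$ from the given edge to one of finitely many standard edges. Close each standard edge to a loop by a path of crossing changes, and take $r\ge8$ at least as large as the lengths of these loops. In $\G_r(\delta)$ every edge is now homotopic, relative to its ends, to a path of crossing changes. So $\G_r(\delta)$ is simply connected.

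\medskip
\emph{Infinity.} In both cases we shift by connected sums, as in \cite{Mil22}. Let $T^i$ be the connected sum of $i$ right-handed trefoils. The trefoil is invertible, so $K\mapsto K\#T^i$ is well defined on unoriented knots. It takes adjacent knots to adjacent or equal knots, and hence takes contractions of loops to contractions. The Correspondence Lemma, whose proof applies to $p=3$, gives $\dt_\delta(K\#T^i,\U)\ge i/g$.

Given an integer $s\ge0$, put $i_0=gs+1$. Let $\ell$ be a closed path outside the ball of radius $s+2i_0$ around $\U$. The paths $\ell\#T^i$, $0\le i\le i_0$, are joined by a cylinder of cells lying within distance $2i_0$ of $\ell$. Cap this cylinder with a contraction of $\ell$ shifted by $T^{i_0}$. The resulting disk misses the ball of radius $s$ around $\U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm4}]
We may assume that $R$ is a positive integer. Let $\Gamma$ be the cycle of length $k=2gr+1$, and let $\Gamma'$ be its universal cover, with vertex set $\Z$. Let $\Pi=k\Z$ act on $\Omega=\Z$, and put $S(j)=\{j+1,\dots,j+M\}$. Then
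$$|S(i)\sm S(j)|=\min(|i-j|,M).$$
For large $M$, the Retraction Lemma applies with $a=1$, with radius $R+1$, and with $K_*$ in the given component. Consecutive knots $K_j$ are at distance at most two. Joining them gives a closed path $\ell$ of length at most $2k=4gr+2$, and $\rho$ is defined on its $R$-neighborhood.

Extend $\rho$ over the edges of this neighborhood by shortest arcs, each of length at most $2g$. The boundary of a $2$-cell is mapped to a loop of length at most $2gr<k$, which is null-homotopic in $\Gamma$. So $\rho$ extends over the $2$-cells. The part of $\ell$ from $K_j$ to $K_{j+1}$ is mapped to a path of length at most $4g<k-1$, which is homotopic to the edge from $j$ to $j+1$. Thus $\rho\circ\ell$ has degree one, and $\ell$ does not contract in its $R$-neighborhood.

Finally, a van Kampen diagram for $\ell$ with $N$ cells stays within distance $Nr$ of $\ell$. Hence $N>R/r$.
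\end{proof}

\end{document}
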